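\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\B}{\mathrm B}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[The dualizability criterion for algebraic stacks]{A short proof of the dualizability criterion for algebraic stacks}
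\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stefanich's theorem that a Noetherian algebraic stack with affine stabilizers and separated diagonal has a dualizable derived category exactly when no stabilizer in positive characteristic contains the additive group. The proof bounds the cohomological amplitude of products directly, without sheaves of categories. We also show that the hypothesis on the diagonal cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable $\infty$-category $\QCoh(X)$ of quasi-coherent sheaves is compactly generated when $X$ is a Noetherian scheme, but not always when $X$ is a Noetherian algebraic stack. Hall, Neeman and Rydh \cite{HNR} found an obstruction: a copy of $\GG_a$ in the stabilizer of a geometric point of positive characteristic. Stacks without such points are called \emph{well stabilized}.

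One may ask instead for the weaker property of dualizability. Drinfeld and Gaitsgory \cite{DG} established it for stacks with affine stabilizers of finite type over a field of characteristic zero, and Stefanich \cite[theorems 1.0.1 and 1.0.7]{Ste} found the criterion in all characteristics. Our purpose is to give a shorter proof of his result, in the following form:

\begin{theorem}\label{main}
Let $X$ be a Noetherian algebraic stack, classical or spectral, with affine stabilizers and separated diagonal. The following are equivalent:
\begin{enumerate}[\normalfont(1)]
\item $\QCoh(X)$ is dualizable.
\item Products in $\QCoh(X)$ have bounded cohomological amplitude.
\item $X$ is well stabilized.
\end{enumerate}
\end{theorem}

In \cite{Ste}, dualizability is deduced from a $1$-affineness theorem for sheaves of categories. That theorem rests on estimates for right adjoints of pushforwards, bar constructions and formal completions, and on quasi-finite flat d\'evissage. The converse uses the theory of colimits of dualizable categories and the absence of nonzero compact objects on $\B\GG_a$. None of these ingredients is needed here. In exchange, we do not recover $1$-affineness.

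We prove $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$. For the first implication, we start with an open substack of finite cohomological dimension. There, a locally null map from a coherent complex to $\Ocal$ is tensor nilpotent, as one sees by dualizing it, and this bounds products. We then attach the remaining strata one at a time. Each has a representable \'etale neighborhood with a finite flat cover by the quotient of an affine scheme by a torus, so excision carries the bound across it. The second implication is formal. For the third, dualizability provides a single surjection onto $\Ocal$ which kills all cohomology classes of large degree, and no such surjection exists on $\B\GG_a$ in positive characteristic.

Apart from foundational material we use two theorems, both of which are also inputs to \cite{Ste}: the local structure theorem of Alper, Hall, Halpern-Leistner and Rydh \cite{AHHR}, and the characterization of finite cohomological dimension by Hall and Rydh \cite{HR15}.

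No result of \cite{Ste} is assumed, but several ideas come from there and from elsewhere. Our stratification follows \cite[proposition 2.1.6 and lemma 2.2.12]{Ste}, and the argument for $(2)\Rightarrow(1)$ appears in the proof of \cite[corollary 5.2.4]{Ste}, where it is used to show that products are unbounded on poorly stabilized stacks. The closest precedent for our approach is Hall's paper \cite{Hall}. Under a hypothesis on the diagonal, he bounds products in finite cohomological dimension using Mathew's descendability \cite{Mathew}, and he shows that such bounds descend along finite flat covers and Mayer--Vietoris squares. Compact generation for well stabilized stacks with affine diagonal in positive characteristic is \cite[theorem 1.12]{AHHR}. Our use of Hilbert stacks and Weil restrictions is modeled on Rydh's \cite{RydhDev}, and our computation on $\B\GG_a$ is in the spirit of \cite{Neeman,HNR}.

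It is suggested in the introduction of \cite{Ste} that the criterion should hold without separatedness of the diagonal. Our proof of $(1)\Rightarrow(3)$ yields a counterexample:

\begin{theorem}\label{main example}
For every prime $p$ there is a smooth Noetherian Deligne--Mumford stack $X$ over $\FF_p$ such that $\QCoh(X)$ is not dualizable.
\end{theorem}

\subsection{Conventions and notation}

Categories are $\infty$-categories, functors on $\QCoh$ are derived, and indexing is homological. A functor has cohomological amplitude bounded by $d$ if it sends connective objects to $(-d)$-connective objects. A coherent complex is an object of $\QCoh(X)$ with finitely many nonzero homology sheaves, all of them coherent.

Stacks are classical unless we say otherwise. For a spectral stack, conditions on the stabilizers and the diagonal refer to the classical truncation. Noetherian stacks are quasi-compact and quasi-separated. Representable means representable by algebraic spaces, and \'etale morphisms need not be representable. The letter $T$ always denotes a split torus over $\ZZ$, possibly trivial.

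We use the following standard facts, in which $X$ is Noetherian and may be spectral.
\begin{enumerate}[(F1)]
\item The t-structure on $\QCoh(X)$ is left and right complete and compatible with filtered colimits. Hence, if the connectivity of the successive fibers of a tower $G_n$ tends to infinity, then $H_m(\lim G_n)=H_m(G_n)$ for $n\gg0$. Indeed, by left completeness the eventual values of the $\tau_{\leq m}G_n$ are the truncations of an object, and that object is the limit.
\item Pushforward along a representable morphism of Noetherian stacks preserves colimits, has bounded cohomological amplitude, and satisfies base change and the projection formula; see \cite[section 2]{HR17} and \cite[section 3.4.2]{SAG}.
\item Every object of $\QCoh(X)^\heartsuit$ is the union of its coherent subsheaves \cite[proposition 15.4]{LMB}. For a coherent complex $M$, the functor $\Hom(M,-)$ preserves filtered colimits in $\QCoh(X)_{\leq n}$ for each $n$. This follows from the affine case by descent.
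\item A presentable stable category is dualizable if and only if it is a retract, through colimit preserving functors, of a compactly generated stable category \cite[proposition D.7.3.1]{SAG}.
\end{enumerate}

\section{The geometry of well stabilized stacks}

This section contains the geometric part of the proof. In \ref{sub strata} we cut a well stabilized stack into an open substack of finite cohomological dimension and strata which are finitely covered by classifying stacks of tori. In \ref{sub neighborhoods} we extend these covers to \'etale neighborhoods of the strata.

\subsection{Toral covers}\label{sub strata}

Recall that a morphism is syntomic if it is flat and locally of finite presentation and its fibers are local complete intersections.

\begin{definition}
A \emph{toral cover} of an algebraic stack $Z$ is a finite syntomic morphism $S\times\B T\to Z$ of constant positive degree, where $S$ is an affine scheme.
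\end{definition}

\begin{proposition}\label{strata}
Let $X$ be a well stabilized Noetherian algebraic stack with affine stabilizers. There are an integer $N>0$ and open substacks $U_0\subseteq\dots\subseteq U_n=X$ such that:
\begin{enumerate}[\normalfont(a)]
\item $U_0$ has finite cohomological dimension.
\item For $j>0$, the complement of $U_{j-1}$ in $U_j$ is the support of a closed substack of $U_j$ which lies over $\ZZ/N$ and has a toral cover.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{generic}
If $X$ is in addition reduced and nonempty, then some nonempty open substack of $X$ lies over $\QQ$ or has a toral cover.
\end{lemma}
\begin{proof}
After shrinking, $X$ is a gerbe over an integral affine scheme $S_0$ \cite[tags 06RC and 06NH]{Stacks}. Over an algebraic closure $k$ of the function field of $S_0$ it becomes $\B G$ for an affine algebraic group $G$. Either $G$ contains $\GG_{a,k}$, in which case we set $H=\GG_a$, or $G^0_{\mathrm{red}}$ is a torus $T_k$, in which case we set $H=T$; see \cite[lemma 4.1]{HNR}. The map $\B H_k\to\B G$ is representable. In the second case it is also finite, syntomic and surjective: its fiber $G/T_k$ is finite, and is a local complete intersection because $G$ is one and $G\to G/T_k$ is smooth and surjective.

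A finite field extension is a tower of simple extensions, so it spreads out to a finite syntomic cover. By the usual limit arguments \cite[appendix B]{RydhApprox} we obtain, after shrinking $S_0$, a finite syntomic surjection $S\to S_0$ and an $S$-morphism $S\times\B H\to S\times_{S_0}X$ with the properties just listed. In the first case every geometric stabilizer of $X$ contains $\GG_a$, so $X$ lies over $\QQ$. In the second case $S\times\B T\to X$ is a toral cover.
\end{proof}

\begin{proof}[Proof of proposition \ref{strata}]
By lemma \ref{generic} and Noetherian induction there are open substacks $\emptyset=X_0\subseteq\dots\subseteq X_n=X$ such that each reduced stratum $Z_j=X_j\setminus X_{j-1}$ lies over $\QQ$ or has a toral cover. Let $N$ be the product of the degrees of these covers, and put $U_j=X_j\cup X[1/N]$. The complement of $U_{j-1}$ in $U_j$ is the support of $Z_j\times\Spec(\ZZ/N)$, which is empty or inherits a toral cover. This gives (b).

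For (a) we use \cite[theorems B and C]{HR15}: \emph{a Noetherian algebraic stack with affine stabilizers has finite cohomological dimension if and only if its stabilizers at points of positive characteristic are linearly reductive.} This condition can be checked on the strata $Z_j[1/N]$. It is vacuous for those over $\QQ$. Each of the others has a toral cover $\pi$ of invertible degree. The trace then makes every sheaf $F$ a summand of $\pi_*\pi^*F$, so the stratum has cohomological dimension zero.
\end{proof}

\subsection{\'Etale neighborhoods}\label{sub neighborhoods}

An \emph{\'etale neighborhood} of a closed substack $Z\subseteq X$ is an \'etale morphism of Noetherian stacks $X'\to X$ which is an isomorphism over $Z$. Our aim is the following:

\begin{theorem}\label{neighborhood}
Let $X$ be a Noetherian algebraic stack with affine stabilizers and separated diagonal. Let $Z$ be a closed substack which lies over $\ZZ/N$ for some $N>0$ and has a toral cover. Then there exist a representable \'etale neighborhood $X'\to X$ of $Z$, a finite locally free surjection $Y\to X'$, and an affine morphism $Y\to\B T$.
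\end{theorem}

We need the following case of the local structure theorem. A stack is called fundamental if it is affine over some $\B\GL_{n,\ZZ}$. It has the resolution property if every coherent sheaf is a quotient of a vector bundle.

\begin{theorem}[{\cite[theorems 5.1 and 1.5]{AHHR}}]\label{local structure}
Let $X$ be a Noetherian algebraic stack with affine stabilizers, and let $Z$ be a closed substack lying over $\ZZ/N$ for some $N>0$. Let $f_0\colon W_0=S\times\B T\to Z$ be a morphism, with $S$ affine.
\begin{enumerate}[\normalfont(1)]
\item Suppose that $f_0$ is \'etale (resp.\ that $f_0$ is syntomic and $Z$ has the resolution property). Then $f_0$ is the base change of an \'etale (resp.\ syntomic) morphism $W\to X$ with $W$ fundamental.
\item Let $g$ be a morphism from such a $W$ to a stack with affine (resp.\ separated) diagonal, and suppose that $g|_{W_0}$ is representable. Then $g$ becomes affine (resp.\ representable) on a fundamental \'etale neighborhood of $W_0$ in $W$.
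\end{enumerate}
\end{theorem}

We also use Weil restriction $\Res_{Y/X}$ along a finite locally free morphism $Y\to X$, which is the right adjoint to $-\times_XY$. It sends stacks representable over $Y$ to stacks representable over $X$, commutes with base change and fiber products, and preserves affine, \'etale and finitely presented morphisms \cite[section 3]{RydhHilb}.

For the rest of this section we fix $X$ and $Z$ as in theorem \ref{neighborhood}, and a toral cover $W_0=S\times\B T\to Z$ of degree $d$.

\begin{definition}
An \emph{extension} of the toral cover consists of an \'etale neighborhood $X'\to X$ of $Z$, a finite locally free morphism $Y\to X'$ of degree $d$, and a morphism $Y\to\B T$, which restrict over $Z$ to $W_0\to Z$ and the projection $W_0\to\B T$.
\end{definition}

\begin{lemma}\label{extension exists}
The toral cover has an extension.
\end{lemma}
\begin{proof}
The stack $Z\times\B T$ has a finite locally free cover $\pi$ by $S\times\B T\times\B T$, which has the resolution property. Hence $Z\times\B T$ has it too, because $\pi_*$ preserves vector bundles and surjections, and $\pi_*\pi^!F=(\pi_*\Ocal)^\vee\otimes F$ surjects onto $F$. The map $W_0\to Z\times\B T$ is syntomic, being a $T$-torsor $W_0\to W_0\times\B T$ followed by $\pi$. By theorem \ref{local structure} it extends to a syntomic map $W\to X\times\B T$ for which $W\to X$ is representable. Note that $W\to X$ is flat and that $W\times_XZ=W_0$.

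Consider the Hilbert stack whose points over a scheme $Q\to X$ are the finite locally free covers $Q'\to Q$ of degree $d$ together with a $Q$-morphism $Q'\to W_Q=W\times_XQ$. It is algebraic and finitely presented over $X$, since it is a Weil restriction along the universal cover of degree $d$. Let $X'$ be the open substack where $Q'\to W_Q$ is \'etale.

We claim that $X'\to X$ is \'etale. If $Q\subseteq\widetilde Q$ is a nilpotent thickening over $X$, an \'etale map $Q'\to W_Q$ extends uniquely to an \'etale map $\widetilde Q'\to W_{\widetilde Q}$. The space $\widetilde Q'$ is flat and finitely presented over $\widetilde Q$ because $W$ is so over $X$, and it is finite of degree $d$ because $Q'$ is. This proves the claim.

Over $Z$ the space $W_Q$ is itself finite locally free of degree $d$. The locus where $Q'\to W_Q$ is an isomorphism is therefore open in $X'\times_XZ$, and it maps isomorphically to $Z$. Remove from $X'$ the complement of this locus in $X'\times_XZ$. The universal cover $Y\to X'$ and the composite $Y\to W\to\B T$ now form an extension.
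\end{proof}

\begin{lemma}\label{extension affine}
There is an extension for which $Y\to\B T$ is affine.
\end{lemma}
\begin{proof}
Say that a morphism has \emph{level $n$} if its $n$-th iterated diagonal is affine, so that level $0$ means affine. Level $n$ implies level $n+1$, and is stable under composition, base change and Weil restriction. If $gf$ has level $n$ and $g$ has level $n+1$, then $f$ has level $n$, as one sees by factoring $f$ through its graph. Every morphism of algebraic stacks has level $3$, since its third diagonal is an isomorphism. So it suffices to start from an extension with $Y\to\B T$ of level $n\geq1$ and to produce one of level $n-1$.

The stabilizers of $Y$ are finite over those of $X$, hence affine. Apply theorem \ref{local structure} to $W_0\subseteq Y$ and the identity of $W_0$. We get an \'etale neighborhood $V\to Y$ of $W_0$ such that the composite $V\to\B T$ is affine. Then $V\to Y$ is representable and has level $n-1$. Put
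\[
X''=\Res_{Y/X'}(V),\qquad Y''=Y\times_{X'}X''.
\]
The map $X''\to X'$ is an \'etale neighborhood of $Z$, so these form a new extension. This map has level $n-1$, and so does its base change $Y''\to Y$. Hence the counit $Y''\to V$ has level $n-1$, and so does the composite $Y''\to V\to\B T$.
\end{proof}

The last step is a representability statement of the kind proved in \cite[proposition 5.3]{AHR}. In our setting it follows by taking norms.

\begin{lemma}\label{extension representable}
Consider an extension with $Y\to\B T$ affine, and let $J\subseteq H^0(X',\Ocal)$ be the ideal of functions vanishing on $Z$. There exists $a\in J$ such that $X'\to X$ is representable on the open substack where $1+a$ is invertible.
\end{lemma}
\begin{proof}
Let $K$ be the relative inertia of $X'\to X$. It is closed in the inertia stack $I_{X'}$ because $X$ has separated diagonal. It is also \'etale and of finite type over $X'$, so its unit section is open and it is killed by some integer $m\geq2$. Let $K^*$ be the reduced complement of the unit section. This is a closed substack of $I_{X'}$ with no points over $Z$. We must find $a\in J$ such that $1+a$ vanishes on $K^*$.

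Let $P\to Y$ be the $T$-torsor classified by $Y\to\B T$. Then $P$ is an affine scheme, and $P\to X'$ is affine and faithfully flat. The $m$-fold fiber product of $P$ over $X'$ is thus an affine scheme $\Spec D$. The action of $T^m$ grades $D$ by $m$-tuples of characters of $T$, and the cyclic shift $\sigma$ of the factors permutes the entries of these tuples. The elements of degree zero are the functions on the $m$-fold fiber product $R$ of $Y$ over $X'$.

A point of $K^*\times_{X'}P$ consists of a point $\xi$ of $X'$, an automorphism $h$ of $\xi$ lying in $K^*$, and a point $y$ of the fiber $P_\xi$. Define
\[
\iota\colon K^*\times_{X'}P\longrightarrow\Spec D,\qquad (\xi,h,y)\longmapsto(\xi;\,y,hy,\dots,h^{m-1}y).
\]
This is a closed immersion, because the first two coordinates already identify $I_{X'}\times_{X'}P$ with the preimage in $P\times_{X'}P$ of the diagonal of $P\times P$. So $\iota$ corresponds to a surjection of rings $D\to C$, which we write $f\mapsto\bar f$. Since $\iota$ is equivariant for the diagonal $T\subseteq T^m$, the ring $C$ is graded, and elements of degree $(\chi_1,\dots,\chi_m)$ map to elements of degree $\sum\chi_i$. Since $h$ is an isomorphism from $\iota(\xi,h,y)$ to its cyclic shift, we have $\overline{\sigma f}=\bar f$.

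Let $\mathfrak a\subseteq D$ be the ideal of the preimage of $Z$. It is homogeneous, and it surjects onto $C$. Taking components of degree zero in $C$, we may write
\[
1=\bar f_1+\dots+\bar f_r,
\]
where each $f_j\in\mathfrak a$ is homogeneous and the entries of its degree add up to zero. The norm $\prod_{i=0}^{m-1}\sigma^if_j$ then has degree zero. It is therefore a function on $R$ which vanishes over $Z$, and its image in $C$ is $\bar f_j^{\,m}$. As $R\to X'$ is finite locally free, the Cayley--Hamilton theorem shows that this norm satisfies a monic equation whose other coefficients lie in $J$. So $\bar f_j$ satisfies such an equation. Elements with this property are closed under addition \cite[lemma 5.14]{AM}, so $1\in C$ is one of them. Its equation reads $1+a=0$ with $a\in J$.
\end{proof}

\begin{proof}[Proof of theorem \ref{neighborhood}]
Take the extension of lemma \ref{extension affine} and invert the function $1+a$ of lemma \ref{extension representable}, which equals $1$ on $Z$.
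\end{proof}

\begin{remark}
In the proof of \cite[lemma 2.2.13]{Ste} the chart $W$ is shrunk so as to become separated over $X$. We have avoided this step because shrinking does not always achieve it. Let $W=[\mathbb A^2/\GG_m]$ over a field, with weights $1$ and $-1$. The complement of the origin is the line with doubled origin. Let $X$ be the pushout of $W$ along the \'etale map from this line to $\mathbb A^1$ \cite[theorem C]{RydhDev}. Then $W\to X$ is a surjective \'etale neighborhood of the origin which preserves stabilizers, so $X$ has separated diagonal. No open neighborhood of the origin in $W$ is separated over $X$.
\end{remark}

\section{Stacks with bounded products}

This section contains the homological part of the proof, and makes no assumption on stabilizers. In \ref{sub dualizable} we show that a bound on products implies dualizability. In \ref{sub finite} we establish such a bound in finite cohomological dimension, and in \ref{sub descent} we descend it along the two kinds of morphisms occurring in theorem \ref{neighborhood}.

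\subsection{Products and dualizability}\label{sub dualizable}

In this subsection $X$ is a Noetherian algebraic stack, possibly spectral.

\begin{definition}
We say that $X$ has \emph{bounded products} if there is an integer $d\geq 0$ such that every product of connective objects of $\QCoh(X)$ is $(-d)$-connective.
\end{definition}

\begin{remark}\label{heart}
It is enough to test this on families in $\QCoh(X)^\heartsuit$. Indeed, suppose the bound holds for those, and let the $F_i$ be connective. Then $\prod F_i$ is the limit of the tower $\prod\tau_{\leq n}F_i$, whose successive fibers $\prod H_n(F_i)[n]$ are $(n-d)$-connective, and (F1) applies. In the same way, if $X$ has cohomological dimension at most $d$ then $\Gamma(X,-)$ has cohomological amplitude bounded by $d$.
\end{remark}

\begin{proposition}\label{dualizable}
If $X$ has bounded products then $\QCoh(X)$ is dualizable.
\end{proposition}

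\begin{lemma}\label{coconnective}
The category $\QCoh(X)_{\leq0}$ is compactly generated, and each of its objects is a filtered colimit of coherent complexes in $\QCoh(X)_{\leq0}$.
\end{lemma}
\begin{proof}
The coherent complexes in $\QCoh(X)_{\leq0}$ are compact there by (F3), and are closed under its finite colimits. It remains to see that they detect isomorphisms. A morphism which is not invertible has a nonzero fiber $F\in\QCoh(X)_{\leq0}$. If $H_n(F)$ is the highest nonzero homology sheaf, a nonzero coherent subsheaf $M\subseteq H_n(F)$ gives a nonzero map $M[n]\to F$.
\end{proof}

\begin{proof}[Proof of proposition \ref{dualizable}]
We first check that $\Ccal=\QCoh(X)$ satisfies Grothendieck's axiom (AB6): for every family of filtered diagrams $(F_{i,j})_{j\in J_i}$, the map
\[
\colim_{(j_i)\in\prod J_i}\ \prod_iF_{i,j_i}\longrightarrow\prod_i\colim_{j\in J_i}F_{i,j}
\]
is invertible. Let $d$ be the bound on products. Then $H_m$ of either side is unchanged if we replace every $F_{i,j}$ by $\tau_{\leq m+d}F_{i,j}$. We may thus work in $\QCoh(X)_{\leq m+d}$, which is closed under products and filtered colimits. This category is compactly generated by lemma \ref{coconnective}, so it inherits (AB6) from the category of spaces.

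It is known that (AB6) implies dualizability \cite[proposition 1.53]{Efimov}; we recall why. For a suitable regular cardinal $\kappa$ the colimit functor $L\colon\Ind(\Ccal^\kappa)\to\Ccal$ has a fully faithful right adjoint $y$. Every object of $\Ind(\Ccal^\kappa)$ is a filtered colimit of objects $y(F)$, so (AB6) in both categories shows that $L$ preserves products. Hence $L$ has a left adjoint, which is fully faithful because $y$ is. Now apply (F4).
\end{proof}

\subsection{Finite cohomological dimension}\label{sub finite}

We return to classical stacks. The next result is essentially due to Hall \cite[theorems 7.1 and 8.1]{Hall}. We give a direct proof.

\begin{proposition}\label{finite cd}
A Noetherian algebraic stack $X$ of finite cohomological dimension has bounded products.
\end{proposition}

Fix a smooth surjection $p\colon U\to X$ from an affine scheme, and an integer $n$ greater than the cohomological dimension of $X$.

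\begin{lemma}\label{nilpotent}
Let $M$ be a coherent complex and let $\varphi\colon M\to\Ocal_X$ be a map such that $p^*\varphi$ is null. Then $\varphi^{\otimes n}$ is null.
\end{lemma}
\begin{proof}
The derived dual of a coherent complex commutes with flat base change, so it defines an object $M^\vee$ of $\QCoh(X)$, and $\varphi$ corresponds to a section $s\colon\Ocal_X\to M^\vee$. The induced map of sheaves $\Ocal_X\to H_0(M^\vee)$ is zero, since it is zero on $U$. Thus $s$ lifts to $\tau_{\geq1}M^\vee$. It follows that $s^{\otimes n}$ factors through a section of an $n$-connective object, and is null by remark \ref{heart}. Finally, $\varphi^{\otimes n}$ is the composite of $s^{\otimes n}\otimes\mathrm{id}$ with the evaluation $(M^\vee)^{\otimes n}\otimes M^{\otimes n}\to\Ocal_X$.
\end{proof}

\begin{proof}[Proof of proposition \ref{finite cd}]
Let $I$ be the fiber of $\Ocal_X\to p_*\Ocal_U$. The latter map has a retraction after pullback to $U$, so $I\to\Ocal_X$ is null on $U$. By the projection formula $I\otimes F$ is the fiber of $F\to p_*p^*F$, so tensoring with $I$ preserves $\QCoh(X)_{\leq0}$. In particular, lemma \ref{coconnective} lets us write $I$ as a filtered colimit of coherent complexes $M_\alpha$. For $F$ in the heart we then have
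\[
I^{\otimes n}\otimes F=\colim_\alpha\,\tau_{\leq0}(M_\alpha^{\otimes n}\otimes F),
\]
and the map from each term to $F$ is null by lemma \ref{nilpotent}. So $I^{\otimes n}\otimes F\to F$ becomes null when composed with any map from a compact object of $\QCoh(X)_{\leq0}$.

This property passes to products. By lemma \ref{coconnective} again, for any family $F_i$ in the heart the map
\[
\prod_i(I^{\otimes n}\otimes F_i)\longrightarrow\prod_iF_i
\]
is zero on homology sheaves. The homology of $\prod F_i$ therefore embeds in that of the cofiber. This cofiber is an iterated extension of the objects
\[
\prod_i(p_*\Ocal_U\otimes I^{\otimes k}\otimes F_i)=p_*\prod_ip^*(I^{\otimes k}\otimes F_i),\qquad 0\leq k<n.
\]
Let $c$ bound the cohomological amplitude of $p_*$. Then $I$ is $(-c-1)$-connective, and products on $U$ are t-exact. So all these objects are $(-n(c+1))$-connective, and we conclude by remark \ref{heart}.
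\end{proof}

\subsection{Descent}\label{sub descent}

Both parts of the following proposition have counterparts in \cite[section 3]{Hall}.

\begin{proposition}\label{descent}
A Noetherian algebraic stack $X$ has bounded products in either of the following cases:
\begin{enumerate}[\normalfont(1)]
\item There is a finite locally free surjection $\pi\colon Y\to X$ such that $Y$ has bounded products.
\item There is a representable \'etale neighborhood $g\colon X'\to X$ of a closed substack $Z$ such that $X'$ and $X\setminus Z$ have bounded products.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F_i$ be a family in the heart. In case (1), $\pi_*\Ocal_Y$ is a vector bundle of everywhere positive rank. Tensoring with it commutes with products and detects connectivity. The claim follows from the formula $\pi_*\Ocal_Y\otimes\prod F_i=\pi_*\prod\pi^*F_i$.

In case (2), let $j$ be the inclusion of $X\setminus Z$. If $G$ is bounded and $j^*G=0$, then $G\to g_*g^*G$ is invertible. Indeed, (F2) and (F3) reduce this to the case of a coherent sheaf. Filtering by powers of the ideal of $Z$ reduces it further to a sheaf pushed forward from $Z$, for which it holds by base change. Applying this to the fibers $G_i$ of the maps $F_i\to j_*j^*F_i$, we get a fiber sequence
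\[
g_*\prod g^*G_i\longrightarrow\prod F_i\longrightarrow j_*\prod j^*F_i.
\]
By (F2) and the hypotheses, the connectivity of the outer terms is bounded below independently of the family.
\end{proof}

\section{Proofs of the main results}

In \ref{sub positive} we combine the two previous sections to bound products on well stabilized stacks. In \ref{sub negative} we extract a necessary condition for dualizability, and use it to finish the proof of theorem \ref{main} and to prove theorem \ref{main example}.

\subsection{Products on well stabilized stacks}\label{sub positive}

\begin{theorem}\label{positive}
Let $X$ be a Noetherian algebraic stack, possibly spectral, with affine stabilizers and separated diagonal. If $X$ is well stabilized then it has bounded products.
\end{theorem}
\begin{proof}
Pushforward from the classical truncation is t-exact, preserves products, and is an equivalence on hearts. By remark \ref{heart} we may therefore assume that $X$ is classical.

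Take $U_0\subseteq\dots\subseteq U_n=X$ as in proposition \ref{strata}. By proposition \ref{finite cd}, $U_0$ has bounded products. Suppose that $U_{j-1}$ does. Theorem \ref{neighborhood} gives a representable \'etale neighborhood $X'\to U_j$ of the complement of $U_{j-1}$, and a finite locally free surjection $Y\to X'$ with $Y$ affine over $\B T$. The stack $Y$ has cohomological dimension zero, so it has bounded products by proposition \ref{finite cd}. The two parts of proposition \ref{descent} give the same for $X'$ and then for $U_j$.
\end{proof}

\subsection{Obstructions to dualizability}\label{sub negative}

\begin{theorem}\label{negative}
Let $X$ be a Noetherian algebraic stack, possibly spectral. If $\QCoh(X)$ is dualizable then $X$ is well stabilized.
\end{theorem}

The following lemma adapts the familiar argument that compactness of $\Ocal_X$ forces finite cohomological dimension.

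\begin{lemma}\label{efface}
If $\QCoh(X)$ is dualizable, there exist a connective object $E$, a map $e\colon E\to\Ocal_X$ which is surjective on $H_0$, and an integer $n\geq0$, such that $\theta e$ is null for every map $\theta$ from $\Ocal_X$ to an $n$-connective object.
\end{lemma}
\begin{proof}
By (F4) there are colimit preserving functors $u\colon\QCoh(X)\to\Ccal$ and $v\colon\Ccal\to\QCoh(X)$ with $vu=\mathrm{id}$ and $\Ccal$ compactly generated. Write $u(\Ocal_X)$ as a filtered colimit of compact objects. For one of them, say $A$, the map $v(A)\to\Ocal_X$ is surjective on $H_0$. Put $E=\tau_{\geq0}v(A)$.

Suppose that no $n$ works. Choose for each $n$ an $n$-connective object $F_n$ and a map $\theta_n\colon\Ocal_X\to F_n$ with $\theta_ne\neq0$. Applying (F1) to the tower of finite products gives $\prod F_n=\bigoplus F_n$. So the $\theta_n$ are the components of a map $\Ocal_X\to\bigoplus F_n$. Since $A$ is compact, almost all components of $A\to u(\Ocal_X)\to\bigoplus u(F_n)$ are null. Applying $v$ gives a contradiction.
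\end{proof}

\begin{proof}[Proof of theorem \ref{negative}]
Suppose that $X$ is not well stabilized. Then there is a representable morphism $f\colon\B\GG_{a,k}\to X$, where $k$ is a field of characteristic $p>0$. We identify the bounded objects of $\QCoh(\B\GG_{a,k})$ with the bounded derived category of representations \cite[theorem C.1]{HNR}, and write $k$ for the trivial representation.

Take $e$ and $n$ as in lemma \ref{efface}. By (F2) there is $m\geq0$ such that $f_*k[m]$ is $n$-connective. By adjunction, every map $k\to k[m]$ becomes null on $f^*E$, and hence on $\tau_{\leq m}f^*E$. Represent the latter by a complex of representations in nonnegative degrees. Its term of degree zero maps to it and surjects onto $k$, and so does some finite dimensional subrepresentation $V$ of that term. We have found a surjection $V\to k$ for which
\begin{equation}\label{vanishing}
\Ext^m_{\GG_a}(k,k)\longrightarrow\Ext^m_{\GG_a}(V,k)\quad\text{is zero.}
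\end{equation}

A representation of $\GG_{a,k}=\Spec k[t]$ is the same as a vector space with commuting operators $x_0,x_1,\dots$ such that $x_i^p=0$ and each vector is killed by almost all $x_i$. Here $x_i$ is the coefficient of $t^{p^i}$ in the coaction. Choose $r$ such that $x_r$ kills $V$, and let $\Lambda=k[x_r]/(x_r^p)$. There is an exact functor from $\Lambda$-modules to representations, which lets the other operators act by zero. Forgetting those operators is an exact left inverse to it. Using these two functors, \eqref{vanishing} implies that $\Ext^m_\Lambda(k,k)\to\Ext^m_\Lambda(V,k)$ is zero. This is impossible, since $V\to k$ splits over $\Lambda$ and $\Ext^m_\Lambda(k,k)=k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Theorem \ref{positive} gives $(3)\Rightarrow(2)$, proposition \ref{dualizable} gives $(2)\Rightarrow(1)$, and theorem \ref{negative} gives $(1)\Rightarrow(3)$.
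\end{proof}

\begin{proof}[Proof of theorem \ref{main example}]
Let $S=\Spec\FF_p[t]$. Let $G$ be the quotient of the constant group scheme $(\ZZ/p)_S$ by the open subgroup obtained by deleting the nonzero elements over $t=0$. Thus $G$ is the line with $p$ origins, and $X=\B_SG$ is a smooth Noetherian Deligne--Mumford stack. The open substack $X[1/t]$ is affine, and the base change of $X$ to $\FF_p[t]/(t^m)$ is the classifying stack of $\ZZ/p$. Hence for all $n\geq0$ and $m\geq1$ we have
\[
H^n(X,\Ocal_X/t^m)=H^n(\ZZ/p,\FF_p[t]/(t^m))=\FF_p[t]/(t^m).
\]

Suppose that $\QCoh(X)$ is dualizable, and take $e$ and $n$ as in lemma \ref{efface}. Every map $\Ocal_X\to(\Ocal_X/t^m)[n]$ then becomes null on $E'=\tau_{\leq n}E$. The map $E'\to\Ocal_X$ has a section over the affine scheme $X[1/t]$, and $\Gamma(X[1/t],E')=\Gamma(X,E')[1/t]$ by (F3). So some power $t^a\colon\Ocal_X\to\Ocal_X$ factors through $E'$. It follows that $t^a$ annihilates $\FF_p[t]/(t^m)$ for every $m$, which is false for $m>a$.
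\end{proof}

\end{document}
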